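\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frN{\mathfrak{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\mR{\mathcal{R}}
\newcommand\mE{\mathcal{E}}
\newcommand\mB{\mathcal{B}}
\newcommand\Res{\operatorname{Res}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Tor{\operatorname{Tor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Conformal blocks for real levels and weights]{Conformal blocks and cohomology in genus 0 for real levels and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

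\begin{abstract}
For every simple Lie algebra, every real $\kappa>1$ and arbitrary real weights, we identify the square integrable forms of the Schechtman--Varchenko master function with conformal blocks for a nilpotent current algebra. In types $A,D,E$ this settles all real $\kappa\neq0$. For all real $\kappa\neq 0$ and all types, we show that square integrability is decided on strata determined by the roots.
\end{abstract}
\maketitle

\section{Introduction}

Let $\frg$ be a finite dimensional complex simple Lie algebra, with Cartan subalgebra $\frh$, positive roots $\Delta_+$, simple roots $R=\{\alpha_i\}_{i\in I}$, highest root $\theta$, Weyl vector $\rho$ and dual Coxeter number $g^*$. Normalize the invariant form by $(\theta,\theta)=2$. Put $r_\alpha=2/(\alpha,\alpha)$, $r_i=r_{\alpha_i}$ and $m_\frg=\max r_\alpha\in\{1,2,3\}$. Let $\frn$ be the span of the Chevalley root vectors $f_\alpha\in\frg_{-\alpha}$, $\alpha\in\Delta_+$, and write $f_i=f_{\alpha_i}$.

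Fix distinct points $z_1,\dots,z_N\in\mathbb{A}^1$ and set $z_0=\infty$. Fix a real number $\kappa\ne0$, weights $\lambda_1,\dots,\lambda_N\in\frh^*_{\mathbb R}$, and a coloring $\beta:[M]\to R$. No integrality or dominance is assumed. Put
$$\mu=\sum_a\beta(a)=\sum_i n_i\alpha_i,\qquad \nu=\sum_{j=1}^N\lambda_j-\mu,\qquad \lambda_0=-\nu-2\rho .$$
Up to a constant, the master function of \cite{SV} is
$$\mR=\prod_{a=1}^M\prod_{j=1}^N(t_a-z_j)^{(\lambda_j,\beta(a))/\kappa}\prod_{a<b}(t_a-t_b)^{-(\beta(a),\beta(b))/\kappa}.$$
It lives on the complement $X_{\vec z}\subset\mathbb A^M$ of the hyperplanes $t_a=z_j$ and $t_a=t_b$. Let $\Sigma$ be the group of permutations of $[M]$ preserving $\beta$. A regular form $\Omega=Q\,dt_1\wedge\dots\wedge dt_M$ on $X_{\vec z}$ is called \emph{symmetric} if $Q$ is $\Sigma$-invariant. Let $\mE_\kappa(\vec\lambda,\mu)$ be the space of symmetric $\Omega$ for which $\mR\Omega$ is square integrable.

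For rational data these spaces are pieces of cohomology. Choose $D$ so that $\mR^D$ is a $\Sigma$-invariant rational function, and let $\overline Y_{\vec z}$ be a smooth equivariant compactification of the cover $y^D=\mR^D$. Consider the characters $\chi_s(\sigma,\zeta)=\zeta^{-s}\epsilon(\sigma)$ of $\Sigma\times\mu_D$, where $\epsilon$ is the sign. A regular top form on the cover extends to $\overline Y_{\vec z}$ exactly when it is square integrable, so
\begin{equation}\label{eigen}
H^{M,0}(\overline Y_{\vec z},\CC)^{\chi_s}=y^s\,\mE_{\kappa/s}(\vec\lambda,\mu),\qquad 1\le s\le D.
\end{equation}

Belkale and Mukhopadhyay \cite{BM} identified \eqref{eigen} with a space of conformal blocks under the following hypotheses: $s=1$, $\kappa=k+g^*$, the $\lambda_j$ are dominant integral of level $k$, $\nu=0$, and $\frg$ is classical or $G_2$. Their theorem builds on \cite{Ra,LV,B}. Belkale and Fakhruddin \cite{BF} later identified these conformal blocks, in every type, with the image of compactly supported twisted cohomology in ordinary twisted cohomology. For other rational $\kappa$ and dominant integral weights, Hodge numbers are computed for $\mathfrak{sl}_n$ in \cite{BFM}, and weight filtrations are studied in \cite{BF2}. Here we describe the space $\mE_\kappa(\vec\lambda,\mu)$ itself for real $\kappa$ and arbitrary real weights.

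For $\kappa>0$ and $\lambda\in\frh^*_{\mathbb R}$, let $W_\kappa(\lambda)$ be the $\frn[\xi,\xi^{-1}]$-module generated by a vector $w$ with the relations below. We write $f_\alpha(n)=f_\alpha\otimes\xi^n$ and $f_i(x)=\sum_nf_i(n)x^{-n-1}$.
\begin{enumerate}
\item[(R1)] $f_\alpha(n)^mw=0$ for $\alpha\in\Delta_+$, $n\in\mathbb Z$ and $m\ge\max\{1,\ r_\alpha((\lambda+\rho,\alpha)-n\kappa)\}$.
\item[(R2)] $f_i(x)^{\lceil r_i\kappa\rceil}w=0$ for $i\in I$.
\end{enumerate}
Let $A$ be the ring of functions on $\mathbb P^1-\{z_0,\dots,z_N\}$. Define the space of \emph{nilpotent conformal blocks} $\mB_\kappa(\vec\lambda,\mu)$ to be the dual of the weight $\mu$ part of the coinvariants
$$\bigl(W_\kappa(\lambda_0)\otimes W_\kappa(\lambda_1)\otimes\dots\otimes W_\kappa(\lambda_N)\bigr)_{\frn\otimes A}.$$
The action and the grading are spelled out in Section \ref{blocks}.

\begin{theorem}\label{main}
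For every simple $\frg$, every real $\kappa>1$, all real weights $\vec\lambda$ and all $\mu$, the correlation function
$$\Psi\longmapsto\langle\Psi|f_{\beta(1)}(t_1)\cdots f_{\beta(M)}(t_M)|w_0\otimes\dots\otimes w_N\rangle$$
gives an isomorphism $\mB_\kappa(\vec\lambda,\mu)\to\mE_\kappa(\vec\lambda,\mu)$.
\end{theorem}

\begin{corollary}\label{period}
Let $\kappa\neq0$ be real, and suppose $1/\kappa\equiv c\pmod{m_\frg}$ with $0\le c<1$. Then
$$\mE_\kappa(\vec\lambda,\mu)\cong\begin{cases}\mB_{1/c}\bigl(\vec\lambda/(c\kappa),\mu\bigr)&\text{if }c>0,\\ \bigotimes_i\operatorname{Sym}^{n_i}\mE_\kappa(\vec\lambda,\alpha_i)&\text{if }c=0.\end{cases}$$
In types $A,D,E$ this applies to every $\kappa$, and hence to every eigenspace \eqref{eigen}.
\end{corollary}

\begin{corollary}\label{classical}
Let $\lambda_1,\dots,\lambda_N,\nu$ be dominant integral of level $k\ge1$. For every real $\kappa$ with $k+g^*-1<\kappa\le k+g^*$, the space $\mE_\kappa(\vec\lambda,\mu)$ is isomorphic to the space of level $k$ conformal blocks with $\lambda_j$ at $z_j$ and $\nu^*$ at $\infty$.
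\end{corollary}

The case $\nu=0$, $\kappa=k+g^*$ contains the theorem of \cite{BM}. In view of \cite{BF}, we do not claim that value of $\kappa$ as new.

\begin{remark}
The bound $\kappa>1$ in Theorem \ref{main} is sharp. If $0<\kappa\le1$ and $\alpha_i$ is long, then (R2) forces $\mB_\kappa(\vec\lambda,\alpha_i)=0$. But $dt\in\mE_\kappa(\vec\lambda,\alpha_i)$ when $\mR=\prod_{j=1}^3(t-z_j)^{-1/2}$.
\end{remark}

In types $B,C,F,G$, Corollary \ref{period} leaves out the residues of $1/\kappa$ in $[1,m_\frg)$. Our second theorem has no such restriction. Square integrability amounts to one inequality for each way in which a set $B$ of variables can collide, either at a marked point or at a moving point (Section \ref{strata}). Put $\gamma_B=\sum_{a\in B}\beta(a)$.

\begin{theorem}\label{roots}
Let $\frg$, $\kappa\ne0$ and $\vec\lambda$ be arbitrary. A symmetric form lies in $\mE_\kappa(\vec\lambda,\mu)$ if and only if it satisfies the inequality \eqref{L2} for
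\begin{enumerate}
\item collisions at marked points such that $\gamma_B$ is a multiple of a positive root, and
\item collisions at a moving point such that $\gamma_B-\beta(a)$ is a multiple of a positive root for every $a\in B$.
\end{enumerate}
\end{theorem}

For the residues just mentioned we prove only this criterion, and the following remains open.

\begin{question}
Do the spaces $\mE_\kappa(\vec\lambda,\mu)$ for these residues admit a description as conformal blocks, with relations as explicit as (R1) and (R2)?
\end{question}

The argument of \cite{BM} begins by showing that $\Omega$ is a log form. That fails in our generality. For $\mathfrak{sl}_3$, the non-logarithmic form $dt_1\wedge dt_2/(t_1t_2(t_1-t_2))$ is square integrable against $\mR$ near $z_1=0$ whenever both $(\lambda_1,\alpha_i)>0$ and $(\lambda_1,\theta)>\kappa-1$. We prove Theorem \ref{main} in two different steps.

\subsubsection*{The first step}
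Iterated residues turn a square integrable form into a nilpotent conformal block. This is the functional model of Feigin and Stoyanovsky \cite{FS}, combined with a presentation of $\frn\otimes K$ by currents.

\subsubsection*{The second step}
We show that (R1) and (R2) force all the remaining inequalities. Tensor powers reduce this to integral data. There the relations bound the poles of a section along the boundary divisors of an affine Schubert variety, and normality finishes the argument.

The link between such relations and Schubert varieties goes back to \cite{FS} and to the presentation of Demazure modules by Joseph, Polo and Mathieu. For presentations of principal subspaces at integral level see also \cite{CLM,BK}. Deducing integrability from the norm bound on weights of integrable modules is the method of \cite{B}.

\section{Conformal blocks and currents}\label{blocks}

Give $f_\alpha(n)$ \emph{weight} $\alpha$ and \emph{degree} $-n$. By (R1), $f_\alpha(n)w=0$ for $n\gg0$. Since the $f_i(n)$ commute for fixed $i$, every coefficient in (R2) is a finite sum. So $W=W_\kappa(\lambda)$ is a bigraded module $\bigoplus W_{\gamma,d}$. Each vector is killed by $f_\alpha(n)$ for $n\gg0$, and therefore $\frn\otimes\CC((\xi))$ acts.

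Put $\xi_j=t-z_j$ for $j\ge1$ and $\xi_0=1/t$. The algebra $\frn\otimes A$ acts on the $j$th tensor factor through Laurent expansion in $\xi_j$. We also use the vacuum module $W^{\rm vac}_\kappa$, generated by $w$ with the relations $\frn[\xi]w=0$ and (R2).

Let $n_{ij}=r_i(\alpha_i,\alpha_j)$. For $K=\CC[\xi,\xi^{-1}]$ the next lemma appears in work of Enriquez \cite{E}. We give a proof along the lines of Serre's theorem.

\begin{lemma}\label{present}
Let $K$ be a commutative unital $\CC$-algebra. Then $\frn\otimes K$ is presented by generators $f_i[\phi]=f_i\otimes\phi$, linear in $\phi\in K$, and relations
\begin{equation}\label{serre}
\begin{gathered}
{}[f_i[\phi],f_j[\psi]]=[f_i[1],f_j[\phi\psi]],\qquad [f_i[1],f_i[\psi]]=0,\\
(\ad f_i[1])^{1-n_{ij}}f_j[\psi]=0\quad(i\ne j).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the Lie algebra so presented, and $J$ the kernel of the surjection $\mathfrak l\to\frn\otimes K$. The derivations $h[\phi]f_j[\psi]=-\alpha_j(h)f_j[\phi\psi]$ preserve the relations, so we may form $\mathfrak b=(\frh\otimes K)\ltimes\mathfrak l$.

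Let $h_k$ be the simple coroots and $F_i=\ad f_i[1]$. We claim that $e_kf_j[\phi]=\delta_{kj}h_k[\phi]$ defines a derivation $e_k:\mathfrak l\to\mathfrak b$. We have
$$e_k[f_i[\phi],f_j[\psi]]=-\delta_{ki}n_{ij}f_j[\phi\psi]+\delta_{kj}n_{ji}f_i[\phi\psi].$$
This depends only on $\phi\psi$ and vanishes for $i=j$, which takes care of the first two relations. For $r=1-n_{ij}$,
$$e_iF_i^rf_j[\psi]=r(1-n_{ij}-r)F_i^{r-1}f_j[\psi]=0,\qquad e_jF_i^rf_j[\psi]=n_{ji}F_i^{r-1}f_i[\psi]=0.$$
This proves the claim. The $e_k$ lift the adjoint action of the raising operators on $\frg\otimes K$, so they preserve $J$.

Suppose $0\ne y\in J$ has weight $\gamma$ of minimal height. Then $e_ky=0$, and so $e_kF_k^my=m(1-m-\gamma(h_k))F_k^{m-1}y$. By \eqref{serre}, $F_k$ is locally nilpotent. Hence $\gamma(h_k)\le0$ for all $k$, and $(\gamma,\gamma)\le0$. This is impossible.
\end{proof}

\section{Logarithmic degrees along strata}\label{strata}

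We consider two types of strata in $(\mathbb P^1)^M$.
\begin{enumerate}
\item[(S1)] $S_B$, where the $t_a$, $a\in B$, are all equal, and $|B|\ge2$.
\item[(S2)] $S_{B,j}$, where $t_a=z_j$ for all $a\in B$, with $B\neq\emptyset$ and $0\le j\le N$.
\end{enumerate}
The logarithmic degree $d^S(\Omega)$ is the order along $S$ of the coefficient of $\Omega$ in local coordinates, plus the codimension of $S$. With $\gamma=\gamma_B$, the sum of $(\beta(a),\beta(b))$ over $a<b$ in $B$ equals $\frac12(\gamma,\gamma)-(\rho,\gamma)$. In the coordinates $1/t_a$ the function $\mR$ keeps its shape, with weight $\lambda_0$ at $z_0$. Therefore
$$d^S(\mR\Omega)=d^S(\Omega)+\frac1\kappa\cdot\begin{cases}(\rho,\gamma)-\frac12(\gamma,\gamma)&\text{if }S=S_B,\\(\lambda_j+\rho,\gamma)-\frac12(\gamma,\gamma)&\text{if }S=S_{B,j}.\end{cases}$$

Blow up the strata in order of increasing dimension. The boundary becomes a normal crossing divisor with one component for each stratum, and $\mR\Omega$ has order $d^S(\mR\Omega)-1$ along that component. Hence, as in \cite{LV,B}, the form $\mR\Omega$ is square integrable if and only if
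\begin{equation}\label{L2}
d^S(\mR\Omega)>0
\end{equation}
for every stratum $S$.

\begin{definition}
A symmetric form $\Omega=Q\,d\vec t$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $Q$ has at most a simple pole along $t_a=t_b$, and no pole there if $(\beta(a),\beta(b))\ge0$.
\item[(A2)] Let $i\neq j$, let $t_b$ have color $\alpha_j$, and let $t_{a_1},\dots,t_{a_r}$ have color $\alpha_i$, where $r=1-n_{ij}$. Then $Q\prod_s(t_{a_s}-t_b)$ vanishes on $t_{a_1}=\dots=t_{a_r}=t_b$.
\end{enumerate}
\end{definition}

The computations in the next lemma follow \cite{BM}.

\begin{lemma}\label{necessary}
If $\kappa>1$, every $\Omega\in\mE_\kappa(\vec\lambda,\mu)$ is admissible and satisfies
\begin{enumerate}
\item[(A3)] $Q$ vanishes when $\lceil r_i\kappa\rceil$ variables of color $\alpha_i$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B=\{a,b\}$, \eqref{L2} reads $\operatorname{ord}_SQ+1>(\beta(a),\beta(b))/\kappa$. Inner products of simple roots are at least $-1$, so (A1) follows.

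On the stratum in (A2), the sum of the pairwise inner products is $\binom r2(\alpha_i,\alpha_i)+r(\alpha_i,\alpha_j)=0$. Thus $\operatorname{ord}_SQ+r>0$, which is (A2).

For $m=\lceil r_i\kappa\rceil\ge2$ variables of color $\alpha_i$ we get $\operatorname{ord}_SQ+m-1>m(m-1)/(r_i\kappa)\ge m-1$, which is (A3).
\end{proof}

\section{Correlation functions}\label{corr}

Let $K_j=\CC((\xi_j))$, $O_j=\CC[[\xi_j]]$, $K=\bigoplus_{j=0}^NK_j$ and $U=U(\frn\otimes K)$. Call a functional on the weight $\mu$ part of $U$ \emph{invariant} if it kills $(\frn\otimes A)U$. Call it \emph{continuous} if, for some $p$ and all $j$, it kills $U(\frn\otimes\xi_j^pO_j)$. Thus $\mB_\kappa(\vec\lambda,\mu)$ consists of the invariant continuous functionals that kill the left ideal generated by the relations (R1) and (R2) at each $z_j$.

Write $\Res_t$ for the sum of the residues at $t=z_0,\dots,z_N$. For $\Omega$ satisfying (A1) and a word of weight $\mu$, put
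\begin{equation}\label{pair}
\Psi_\Omega(f_{i_1}[\phi_1]\cdots f_{i_M}[\phi_M])=\Res_{t_1}\phi_1(t_1)\cdots\Res_{t_M}\phi_M(t_M)\,Q\,dt_M\cdots dt_1 .
\end{equation}
Here the variables are relabelled so that $t_a$ has color $\alpha_{i_a}$, which is unambiguous by symmetry. The residues are taken one variable at a time, starting from the right.

\begin{proposition}\label{dictionary}
The map $\Omega\mapsto\Psi_\Omega$ is a bijection from admissible forms to invariant continuous functionals. Its inverse sends $\Psi$ to the form whose expansion at infinity is $\Psi(f_{\beta(1)}(t_1)\cdots f_{\beta(M)}(t_M))$.
\end{proposition}

\begin{proof}
\emph{The functional is well defined.} A residue at a marked point preserves (A1) and (A2) in the remaining variables. If $G(s,t)$ is the result of the residues to the right of two adjacent letters, moving contours gives
$$(\Res_s\Res_t-\Res_t\Res_s)\,\phi(s)\psi(t)G=\Res_t\,\phi(t)\psi(t)\Res_{s=t}G.$$
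So the first two relations of \eqref{serre} hold at any position in a word. There are no poles between variables of one color. Iterating the formula, the element $(\ad f_i[1])^rf_j[\psi]$ therefore acts on $G(s_1,\dots,s_r,t)$ by
$$\Res_t\,\psi(t)\Bigl[G\prod_a(s_a-t)\Bigr]_{s_1=\dots=s_r=t}.$$
A rational function vanishes if all its iterated Laurent coefficients do. Hence the third relation is equivalent to (A2). By Lemma \ref{present}, $\Psi_\Omega$ is a functional on $U$.

It is invariant by the residue theorem in $t_1$. It is continuous because \eqref{pair} vanishes when the last few letters are supported at $z_j$ and vanish there to large total order. Clearly it determines $\Omega$.

\emph{Surjectivity.} Let $\Psi$ be invariant and continuous. Consider the series $G=\Psi(f_{\beta(1)}(t_1)\cdots f_{\beta(M)}(t_M))$ formed with the currents at $z_0$, normalized by $\Res_{t=\infty}\phi(t)f_i(t)dt=f_i[\phi]$. Let $\Pi$ be the product of the $t_a-t_b$ over the pairs $a<b$ with $(\beta(a),\beta(b))<0$. Then $\Pi G$ does not depend on the order of the currents.

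Place the $a$th current on the right. By continuity, the exponents of $t_a$ in $\Pi G$ are bounded above. Now place it on the left, and let $h(t)=\prod_{j\ge1}(t-z_j)^p$. Invariance under $f_{\beta(a)}\otimes t^nh(t)$ for $n\ge0$, together with continuity, shows that $h(t_a)\Pi G$ has no negative powers of $t_a$.

So $\Pi G\prod_ah(t_a)$ is a $\Sigma$-invariant polynomial. Thus $G$ is the expansion of a symmetric form $\Omega$ satisfying (A1). The third relation of \eqref{serre} gives (A2), as above.

The functionals $\Psi$ and $\Psi_\Omega$ agree on $U(\frn\otimes K_0)$. Since $K=A+K_0+\sum_{j\ge1}\xi_j^pO_j$, the PBW theorem shows that they are equal.
\end{proof}

\begin{lemma}\label{degree}
Let $\Omega\neq 0$ be admissible and $0\le j\le N$.
\begin{enumerate}
\item $d^{S_{B,j}}(\Omega)$ is the least $d$ such that $\Psi_\Omega(Uy)\ne0$ for some $y\in U(\frn[\xi_j^{\pm1}])$ of weight $\gamma_B$ and degree $d$.
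\item $\Omega$ satisfies (A3) if and only if $\Psi_\Omega$ kills $Uf_i(x)^{\lceil r_i\kappa\rceil}$ for all $i$, the currents being taken at $z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\Omega=\sum_e\Omega_e$, with $\Omega_e$ homogeneous of degree $e$ in the $\xi_j(t_a)$, $a\in B$, counting differentials. The first nonzero term has $e=d^{S_{B,j}}(\Omega)$. The residues given by a word $y$ of degree $d$ see only $\Omega_d$. As $y$ and the remaining letters vary, they extract all its iterated Laurent coefficients. This proves (1).

In the same way, $Uf_i(x)^m$ extracts all iterated Laurent coefficients of the restriction of $Q$ to the diagonal of $m$ variables of color $\alpha_i$. This proves (2).
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}

We use the following estimate, which is proved in Section \ref{key}.

\begin{proposition}\label{estimate}
Let $\kappa>1$.
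\begin{enumerate}
\item If $W_\kappa(\lambda)_{\gamma,d}\ne0$ and $\gamma\neq0$, then $\kappa d+(\lambda+\rho,\gamma)-\frac12(\gamma,\gamma)>0$.
\item If $(W_\kappa^{\rm vac})_{\gamma,d}\ne0$ and $\gamma$ has height at least $2$, then $\kappa(d-1)+(\rho,\gamma)-\frac12(\gamma,\gamma)>0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{main}, Part I}
Let $\Omega\in\mE_\kappa(\vec\lambda,\mu)$. By Lemmas \ref{necessary} and \ref{degree}(2), $\Psi_\Omega$ is defined and respects (R2).

Suppose $\Psi_\Omega(Uf_\alpha(n)^m)\ne0$ at $z_j$, with $m\ge1$. Choose $B$ with $\gamma_B=m\alpha$. Lemma \ref{degree}(1) gives $d^{S_{B,j}}(\Omega)\le-mn$, so \eqref{L2} yields
$$-\kappa mn+m(\lambda_j+\rho,\alpha)-m^2/r_\alpha>0 .$$
That is, $m<r_\alpha((\lambda_j+\rho,\alpha)-n\kappa)$. Hence $\Psi_\Omega$ respects (R1), and it lies in $\mB_\kappa(\vec\lambda,\mu)$.

\subsection{Proof of Theorem \ref{main}, Part II}
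Let $0\neq\Psi\in\mB_\kappa(\vec\lambda,\mu)$. By Proposition \ref{dictionary} and Lemma \ref{degree}(2), $\Psi=\Psi_\Omega$ for an admissible $\Omega$ satisfying (A3).

For $S=S_{B,j}$, Lemma \ref{degree}(1) shows that $W_\kappa(\lambda_j)$ is nonzero in weight $\gamma_B$ and degree $d^S(\Omega)$. So Proposition \ref{estimate}(1) gives \eqref{L2}.

For $S=S_B$, add a general point $z$ to the marked points. The logarithmic degree of $\Omega$ along the stratum $t_a=z$, $a\in B$, is $d^S(\Omega)+1$. Apply Section \ref{corr} to the enlarged set of points. Since $\Omega$ has no pole along $t_a=z$ and satisfies (A3), its functional respects the relations of $W^{\rm vac}_\kappa$ at $z$. So $W^{\rm vac}_\kappa$ is nonzero in weight $\gamma_B$ and degree $d^S(\Omega)+1$, and Proposition \ref{estimate}(2) gives \eqref{L2}. \qed

\subsection{Proof of Corollary \ref{period}}
Put $n=1/\kappa-c\in m_\frg\mathbb Z$. The function $\prod_{a<b}(t_a-t_b)^{-n(\beta(a),\beta(b))}$ is a $\Sigma$-invariant unit on $X_{\vec z}$. Absorbing it into $Q$ replaces $1/\kappa$ by $c$ in the diagonal factors of $\mR$, and leaves the other factors unchanged. If $c>0$, apply Theorem \ref{main}. If $c=0$, square integrability excludes poles on the diagonals, and Fubini's theorem gives the result. \qed

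\subsection{Proof of Corollary \ref{classical}}
Let $V^\dagger$ be the space of conformal blocks in the statement. Let $v_j$, $j\geq1$, be the highest weight vector of the level $k$ integrable module at $z_j$. Let $v_0$ be the vector of weight $-\nu$ in the top space $V_{\nu^*}$ at $\infty$. Put $T=\sum_{j\ge1}z_jf_\theta^{(j)}$.

Let $\mathcal P$ be the space of functionals on the weight $\nu$ part of $V=\bigotimes_{j\ge1}V_{\lambda_j}$ that kill $\frn V$ and the image of $T^{k+1-(\nu,\theta)}$. By \cite{FSV,Be}, restriction to $v_0\otimes V$ is an isomorphism $V^\dagger\to\mathcal P$. It suffices to factor it as $V^\dagger\to\mB_\kappa(\vec\lambda,\mu)\hookrightarrow\mathcal P$. Recall that $(\rho,\alpha)\le g^*-1<\kappa-k$ for all $\alpha\in\Delta_+$.

For the first map, we check that $v_j$ satisfies the relations of $W_\kappa(\lambda_j)$. Relation (R2) holds because $f_i(x)^{r_ik+1}=0$ on level $k$ integrable modules \cite[\S6.6]{LL}. For (R1), suppose $f_\alpha(n)^mv_j\ne0$ with $m\ge1$.
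\begin{itemize}
\item If $j\ge1$, then $m\le r_\alpha((\lambda_j,\alpha)-nk)$, which forces $n\le0$. Hence $m<r_\alpha((\lambda_j+\rho,\alpha)-n\kappa)$.
\item If $j=0$, then $m\le r_\alpha(-(\nu,\alpha)-nk)$, which forces $n\le-1$. Hence $m<r_\alpha(-(\nu+\rho,\alpha)-n\kappa)$.
\end{itemize}

For the second map, (R1) gives $\xi\frn[\xi]w_j=0$ and $f_i(0)^{r_i(\lambda_j,\alpha_i)+1}w_j=0$ for $j\ge1$. So $U(\frn)w_j$ is a quotient of $V_{\lambda_j}$. Using $\kappa\le k+g^*$, (R1) also gives $\frn[\xi]w_0=0$ and $f_\theta(-1)^{k+1-(\nu,\theta)}w_0=0$. Invariance under $\frn\otimes1$ and $f_\theta\otimes t$ now shows that a nilpotent block restricts to an element of $\mathcal P$. The restriction is injective by the PBW theorem, since $K=A+\bigoplus_jO_j$. \qed

\section{The key estimate}\label{key}

\subsection{Integral data}

\begin{lemma}\label{schubert}
Let $\ell\ge1$ be an integer and $\Lambda$ an integral weight. Put $p(\alpha,n)=r_\alpha((\Lambda,\alpha)-n\ell)$. Let $W$ be a bigraded $\frn[\xi^{\pm1}]$-module generated by $w\in W_{0,0}$ such that
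\begin{enumerate}
\item[(i)] $f_\alpha(n)w=0$ if $p(\alpha,n)\le0$;
\item[(ii)] $f_i(x)^{r_i\ell+1}w=0$ for all $i$;
\item[(iii)] either $\Lambda=0$, or $f_\alpha(n)^{p(\alpha,n)+1}w=0$ whenever $p(\alpha,n)>0$.
\end{enumerate}
If $W_{\gamma,d}\ne0$, then $\ell d+(\Lambda,\gamma)\ge\frac12(\gamma,\gamma)$.
\end{lemma}

\begin{proof}
\emph{Step I: a rational section.} For $\eta$ in the coroot lattice, twist the action by $f_\alpha(n)\mapsto f_\alpha(n-(\alpha,\eta))$. This replaces $\Lambda$ by $\Lambda+\ell\eta$ and $d$ by $d-(\gamma,\eta)$, so the assertion is unchanged. Taking $\eta$ very dominant, we may assume that $\Lambda$ is strictly dominant, and that some functional $F$ on $W_{\gamma,d}$ is nonzero on $U(\frn[\xi])w$. We extend $F$ by zero to the other components. The first alternative in (iii) becomes $\Lambda=\ell\eta$.

There is an integrable highest weight module $\mathcal H$ of level $\ell$ with an extremal vector $v$ whose weight has finite part $\Lambda$. For $m\geq1$, one has $f_\alpha(n)^mv\ne0$ exactly when $m\le p(\alpha,n)$.

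Let $G$ be the simply connected group of $\frg$ and $\mathsf N$ the subgroup of $\frn$. Let $\mathsf B^+$ and $\mathsf B^-\supset\mathsf N$ be the opposite Borel subgroups, and $\mathcal I\subset G[[\xi]]$ the preimage of $\mathsf B^-$. An extremal vector with dominant finite weight spans a line fixed by $\mathsf B^+[[\xi]]$. So its $\mathcal I$-orbit is an $\mathsf N[[\xi]]$-orbit.

Let $\mathcal D=U(\frg[\xi])v=U(\frn[\xi])v$, a Demazure module. Let $X\subset\mathbb P(\mathcal D)$ be the closure of $G[[\xi]][v]$. This is a Schubert variety for $\mathcal I$, with open cell $X^\circ=\mathsf N[[\xi]][v]$. We use the theorem of Kumar and Mathieu \cite[\S\S8.1--8.2]{Ku}: $X$ is normal, and $H^0(X,\mathcal O(1))=\mathcal D^*$.

By (i), the stabilizer of $v$ in $\mathsf N[[\xi]]$ fixes $w$. So $s(a\,gv)=aF(gw)$, for $a\in\CC^*$ and $g\in\mathsf N[[\xi]]$, defines a section of $\mathcal O(1)$ on $X^\circ$.

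Suppose that $s$ extends to $X$. Then $s\in\mathcal D^*$, and $s(uv)=F(uw)$ for all $u\in U(\frn[\xi])$. Hence $uv\neq0$ for some $u$ of weight $\gamma$ and degree $d$. No weight of $\mathcal H$ has larger norm than an extremal one \cite[Proposition 11.4]{Ka}. This gives $(\Lambda-\gamma,\Lambda-\gamma)-2\ell d\le(\Lambda,\Lambda)$, which is the assertion.

By normality it remains to exclude a pole along each divisor $E\subset X-X^\circ$. If there were a pole, $s$ would be unbounded along every path in the cone over $X^\circ$ tending to a nonzero vector over a general point of $E$. For a dense set of points of $E$, we construct a path along which $s$ is bounded.

\emph{Step II: $E$ is stable under $G[[\xi]]$.} This does not occur when $\Lambda=\ell\eta$. In that case $X$ lies in the affine Grassmannian, and the dimensions of its $G[[\xi]]$-orbits all have the same parity. So we may use the second alternative in (iii).

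Let $\mathcal I[v']$ be the open cell of $E$, with $v'$ extremal. Let $v''$ be its Weyl conjugate with dominant finite weight. Then $[v'']\in E$, and $[v']\in G[v'']=\overline{\mathsf N[v'']}$. So $[v']=[v'']$, and the open cell of $E$ is $\mathsf N[[\xi]][v']$.

As $E$ has codimension one, $[v']$ is obtained from $[v]$ by the reflection in a real root of $\mathcal I$ whose root vector does not kill $v$. So we may take $v'=f_\alpha(n)^pv/p!$, with $n\ge0$ and $p=p(\alpha,n)>0$. For $g\in\mathsf N[[\xi]]$, the path $\varepsilon^pg\exp(f_\alpha(n)/\varepsilon)v$ tends to $gv'$ as $\varepsilon\to0$. Along it, $s$ equals $\varepsilon^pF(g\exp(f_\alpha(n)/\varepsilon)w)$, which is bounded by (iii).

\emph{Step III: $E$ is not stable under $G[[\xi]]$.} Since $G[[\xi]]$ is connected, $E$ meets the open orbit $G[[\xi]][v]$. This orbit fibers over $G/\mathsf B^+$, and $E$ is the closure of the preimage of the Schubert divisor of some simple reflection $s_i$.

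Let $\mathsf N^i\subset\mathsf N$ be the subgroup for the roots $\alpha\ne\alpha_i$, and let $e_i\in\frg_{\alpha_i}$ be the Chevalley generator. A dense set of points of $E$ is given by $g\exp(e_i\otimes\xi q)\dot s_i[v]$, where $g\in\mathsf N^i(\CC[\xi])$ and $q\in\CC[\xi]$ with $q(0)\neq0$.

Put $\phi=\varepsilon+\xi q$, $p=p(\alpha_i,0)$ and $L=r_i\ell$. The identity
$$\begin{pmatrix}1&\phi\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\\phi^{-1}&1\end{pmatrix}\begin{pmatrix}\phi&-1\\0&\phi^{-1}\end{pmatrix}$$
shows that, for $\varepsilon\ne0$,
$$g\exp(e_i\otimes\phi)\dot s_iv=\varepsilon^pg\exp(f_i\otimes\phi^{-1})v.$$
We take this as our path. The value of $s$ along it is the finite sum
\begin{equation}\label{value}
\varepsilon^p\sum_m\frac1{m!}\Res_{x_1=0}\cdots\Res_{x_m=0}\frac{P_m(x_1,\dots,x_m)}{\phi(x_1)\cdots\phi(x_m)}\,dx_m\cdots dx_1,
\end{equation}
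where $P_m=F(gf_i(x_1)\cdots f_i(x_m)w)$ is a symmetric Laurent polynomial.

Fix a small circle around $0$. For small $\varepsilon$, the function $\phi$ has one zero $x_\varepsilon$ inside it, with $x_\varepsilon\sim-\varepsilon/q(0)$ and $\phi'(x_\varepsilon)\to q(0)$. Write each residue at $0$ as the integral over the circle minus the residue at $x_\varepsilon$. Then \eqref{value} is bounded, provided that
$$P_m(x,\dots,x,x_{r+1},\dots,x_m)=O(x^{-p})\quad\text{as }x\to0,$$
for every number $r$ of repeated entries.

For $r>L$ the left side vanishes by (ii). For $r\le L$, write $p=n_0L+l$ with $n_0\geq0$ and $0<l\le L$. Suppose $f_i(k_1)\cdots f_i(k_r)w\ne0$. By (i), all $k_a\le n_0$. At most $l$ of them equal $n_0$: this follows from (iii), or is automatic when $\Lambda=\ell\eta$, because then $l=L$. Hence $\sum(k_a+1)\le rn_0+l\le p$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{estimate}}
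We may divide either module by its components whose weight has larger height than $\gamma$. Call the quotient $W$.

For $e\ge1$, let $W^{(e)}\subset W^{\otimes e}$ be the submodule generated by $w^{\otimes e}$. It is nonzero in weight $e\gamma$ and degree $ed$. Indeed, let $F\neq 0$ be a functional on $W_{\gamma,d}$. The vectors $\exp(y)w$, $y\in\frn[\xi^{\pm1}]$, span $W$, so $F(\exp(y)w)\ne0$ for some $y$. Then $F^{\otimes e}(\exp(y)w^{\otimes e})\ne0$.

Note also that $f_\alpha(n)^{m+1}w=0$ implies $f_\alpha(n)^{em+1}w^{\otimes e}=0$. The same holds with $f_i(x)$ in place of $f_\alpha(n)$.

(1) Let $(\Lambda',\kappa')$ be rational and sufficiently close to $(\lambda+\rho,\kappa)$. Then, for $m\ge1$,
$$f_\alpha(n)^mw\ne0\ \Rightarrow\ m\le r_\alpha((\Lambda',\alpha)-n\kappa'),\qquad f_i(x)^mw\ne0\ \Rightarrow\ m\le r_i\kappa'.$$
This is because the inequalities are strict at $(\lambda+\rho,\kappa)$, and only finitely many of them matter. Indeed $m$ is bounded, the premise fails for $n\gg0$, and the conclusion is automatic for $n\ll0$.

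Choose $e$ with $e\Lambda'$ and $e\kappa'$ integral. Lemma \ref{schubert} applies to $W^{(e)}$ with $\Lambda=e\Lambda'$ and $\ell=e\kappa'$. After division by $e^2$ it gives
$$\kappa'd+(\Lambda',\gamma)\ge\tfrac12(\gamma,\gamma).$$
This holds for all rational points near $(\lambda+\rho,\kappa)$. Since $\gamma\ne0$, the inequality is strict at that point.

(2) Choose a positive rational $\kappa'<\kappa$ with $\lceil r_i\kappa\rceil-1\le r_i\kappa'$ for all $i$. The same argument with $\Lambda=0$ gives $\frac12(\gamma,\gamma)\le\kappa'd$.

The module $W$ is spanned by monomials in the $f_\alpha(n)$ with $n<0$. So $\gamma$ is a sum of at most $d$ positive roots $\delta_s$, and
$$(\gamma,\gamma)\le d\sum_s(\delta_s,\delta_s)\le2d(\rho,\gamma).$$
With $b=\min\{\kappa',(\rho,\gamma)\}<\kappa$, we obtain $\frac12(\gamma,\gamma)-(\rho,\gamma)\le(d-1)b$. This proves (2) for $d\ge2$. If $d=1$, then $\gamma$ is a non-simple positive root, so $(\rho,\gamma)>\frac12(\gamma,\gamma)$. \qed

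\section{Proof of Theorem \ref{roots}}

The theorem reduces to a statement about homogeneous forms.

\begin{lemma}\label{cone}
Let $\Omega_0\ne0$ be a homogeneous symmetric form on $\CC^L$, with poles only on $t_a=0$ and $t_a=t_b$. For $c\in\mathbb R$ and $x\in\frh^*_{\mathbb R}$, put
$$\mR_0=\prod_at_a^{(x,\beta(a))}\prod_{a<b}(t_a-t_b)^{-c(\beta(a),\beta(b))}.$$
Suppose that $\mR_0\Omega_0$ satisfies \eqref{L2} on every stratum of $\CC^L$ except the origin, and violates it at the origin. Then $\gamma=\sum_a\beta(a)$ is a multiple of a positive root.
\end{lemma}

\subsection{Lemma \ref{cone} implies Theorem \ref{roots}}
Let $S$ be a stratum of least codimension on which \eqref{L2} fails. Let $\Omega_0$ be the lowest degree term of $\Omega$ in the directions normal to $S$, at a general point of $S$. The strata containing $S$ are linear in these directions. So the order of $\Omega_0$ along each of them is at least that of $\Omega$.

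If $S=S_{B,j}$, apply the lemma with $x=\lambda_j/\kappa$ and $c=1/\kappa$. It shows that $\gamma_B$ is a multiple of a root.

If $S=S_B$ and $a\in B$, use the normal coordinates $t_b-t_a$, $b\in B-\{a\}$. Apply the lemma with $x=-\beta(a)/\kappa$ and $c=1/\kappa$. It shows that $\gamma_B-\beta(a)$ is a multiple of a root.

So $S$ is one of the strata listed in the theorem. \qed

\subsection{Two results on quantum groups}
Let $V$ be a braided vector space with basis $F_i$ and diagonal braiding $(q_{ij})$, and let $\frN$ be its Nichols algebra. Kapranov and Schechtman \cite[Corollary 3.3.5]{KS}, extending \cite{BFS}, prove that
\begin{equation}\label{KS}
IH^{n-p}(\operatorname{Sym}^n\CC,\ V^{\otimes n}\otimes\operatorname{sgn})\cong\Tor_p^{\frN}(\CC,\CC)_n .
\end{equation}
The isomorphism is compatible with the grading by weight.

Next, let $q$ be transcendental. The Nichols algebra with $q_{ij}=q^{(\alpha_i,\alpha_j)}$ is $U_q(\frn)$ \cite[Chapters 1 and 33]{Lu}. By the determinant formula \cite[Proposition 1.9]{DK}, the Verma module of $U_q(\frg)$ with highest weight $q^\lambda$ is simple provided that
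\begin{equation}\label{DK}
q^{2(\lambda+\rho,\alpha)-m(\alpha,\alpha)}\ne1\qquad\text{for all }\alpha\in\Delta_+,\ m\ge1.
\end{equation}

\subsection{Proof of Lemma \ref{cone}}
Suppose that $\gamma$ is not a multiple of a root. In particular $L\ge2$.

\emph{Step I: deformation.} Keep $\Omega_0$ fixed and vary $(c,x)$. The inequalities away from the origin are open conditions, and they persist when the $(x,\alpha_i)$ increase. Let $H$ be the rational affine hyperplane of parameters for which the logarithmic degree of $\mR_0\Omega_0$ at the origin is zero. Increasing $x$, we reach $H$. So the other inequalities hold on a nonempty open subset of $H$.

\emph{Step II: a cohomology class.} Take a rational point of that open subset. Let $Z\subset\CC^L$ be the complement of the hyperplanes, and $\mathcal L$ the local system of $\mR_0^{-1}$. The form $\mR_0\Omega_0$ is homogeneous of degree zero. Contracting it with the Euler field gives a nonzero multivalued $(L-1)$-form on $Z/\CC^*\subset\mathbb P^{L-1}$. By the criterion of Section \ref{strata}, this form is square integrable.

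It therefore extends holomorphically to a smooth compactification of a finite cover. The class of a nonzero holomorphic top form stays nonzero on any Zariski open subset. Its restriction to the boundary vanishes, for Hodge type reasons. So we obtain a nonzero $\epsilon$-isotypic class in the image of
$$H_c^{L-1}(Z/\CC^*,\mathcal L)\to H^{L-1}(Z/\CC^*,\mathcal L).$$

This map factors through $IH^{L-1}(\mathbb P^{L-1},\mathcal L)$. Pull the class back to $\CC^L-\{0\}$. It remains nonzero, because $Z\cong(Z/\CC^*)\times\CC^*$. By the cone formula, $IH^{L-1}(\CC^L,\mathcal L)^\epsilon\ne0$.

Regard the origin as one more variable, of a new color $\alpha_0$. This multiplies $\CC^L$ by the line of translations. Let $V$ have basis $F_i$, $i\in I\cup\{0\}$, and braiding
$$q_{ij}=e^{\pi\sqrt{-1}\,c(\alpha_i,\alpha_j)},\qquad q_{0i}=q_{i0}=e^{-\pi\sqrt{-1}\,(x,\alpha_i)},\qquad q_{00}=1\qquad(i,j\in I).$$
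Then \eqref{KS}, with $n=L+1$ and $p=2$, gives
\begin{equation}\label{tor}
\Tor_2^{\frN}(\CC,\CC)_{\gamma+\alpha_0}\ne0.
\end{equation}

The dimension of this space is a constructible function of the $q_{ij}$. The image of $H$ in the torus of braidings has irreducible Zariski closure, and the rational points just considered are dense in it. Hence \eqref{tor} holds at almost every point of $H$.

Put $q=e^{\pi\sqrt{-1}\,c}$ and $\lambda=x/c$. No root is proportional to $\gamma$. So, for fixed $c$, each $(x,\alpha)$ is nonconstant on $H$. We can therefore choose a point of $H$ where \eqref{tor} and \eqref{DK} both hold and $q$ is transcendental.

\emph{Step III: no relation in weight $\gamma+\alpha_0$.} The following computation is in the spirit of Rosso \cite{Ro}. Let $\frN'=U_q(\frn)$, and let $\widetilde\frN$ be the free product $\frN'*\CC[F_0]$. We claim that $\widetilde\frN\to\frN$ is injective in $F_0$-degree one.

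Write $\chi$ for the symmetric bicharacter given by the $q_{ij}$, and $|u|$ for the weight of $u$. For $j\in I$, the kernel is stable under the skew derivations with $\partial_jF_k=\partial'_jF_k=\delta_{jk}$ and
$$\partial_j(uv)=\partial_j(u)v+\chi(\alpha_j,|u|)u\,\partial_jv,\qquad \partial_j'(uv)=u\,\partial_j'v+\chi(\alpha_j,|v|)\partial_j'(u)v .$$
Put $\ad F_i(y)=F_iy-\chi(\alpha_i,|y|)yF_i$ and $\mathcal M=\ad(\frN')F_0$. By triangularity, $\mathcal M$ is free of rank one over $\frN'$, and multiplication identifies $\mathcal M\otimes\frN'$ with the $F_0$-degree one part of $\widetilde\frN$.

By induction on the weight, each $\partial'_j$ kills $\mathcal M$. Also, for $y\in\mathcal M$,
$$\partial_j\ad F_i(y)-q_{ij}\ad F_i(\partial_jy)=\delta_{ij}\bigl(1-\chi(\alpha_i,|y|)^2\bigr)y .$$
Thus $\mathcal M$ is the Verma module of highest weight $q^\lambda$, with $\partial_j$ a nonzero multiple of $E_jK_j^{-1}$. It is simple by \eqref{DK}.

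Take a nonzero homogeneous element of the kernel in $\mathcal M\otimes\frN'$. The $\partial_j'$ have no common kernel on $\frN'$ in positive degree, so applying them yields a nonzero element of the kernel in $\mathcal M$. By simplicity, applying the $\partial_j$ then yields $F_0$. But $F_0\ne0$ in $\frN$. This proves the claim.

So $\frN$ and $\widetilde\frN$ agree in $F_0$-degree at most one. The free product has no defining relation involving $F_0$, so $\Tor_2^{\frN}(\CC,\CC)_{\gamma+\alpha_0}=0$. This contradicts \eqref{tor}. \qed

\begin{thebibliography}{BFM}
\bibitem[Be]{Be} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996), 75--96.
\bibitem[B]{B} P. Belkale, \emph{Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for arbitrary Lie algebras}, J. Math. Pures Appl. 98 (2012), 367--389.
\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, \emph{Conformal blocks in genus zero and the KZ connection}, arXiv:2302.00798.
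\bibitem[BF2]{BF2} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.
\bibitem[BFM]{BFM} P. Belkale, N. Fakhruddin and S. Mukhopadhyay, \emph{Motivic factorisation of KZ local systems and deformations of representation and fusion rings}, arXiv:2309.16993.
\bibitem[BM]{BM} P. Belkale and S. Mukhopadhyay, \emph{Conformal blocks and cohomology in genus 0}, Ann. Inst. Fourier 64 (2014), 1669--1719.
\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.
\bibitem[BK]{BK} M. Butorac and S. Ko\v zi\'c, \emph{Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$}, arXiv:1902.10794.
\bibitem[CLM]{CLM} C. Calinescu, J. Lepowsky and A. Milas, \emph{Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, I}, arXiv:0704.1759.
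\bibitem[DK]{DK} C. De Concini and V. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. 92, Birkh\"auser, 1990, 471--506.
\bibitem[E]{E} B. Enriquez, \emph{PBW and duality theorems for quantum groups and quantum current algebras}, arXiv:math/9904113.
\bibitem[FSV]{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models, II}, Comm. Math. Phys. 170 (1995), 219--247.
\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models of the representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.
\bibitem[Ka]{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020); arXiv:1904.09325.
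\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.
\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Progr. Math. 227, Birkh\"auser, 2004.
\bibitem[LV]{LV} E. Looijenga and A. Varchenko, \emph{Unitarity of $SL(2)$-conformal blocks in genus zero}, arXiv:0810.4310.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.
\bibitem[Ra]{Ra} T. R. Ramadas, \emph{The ``Harder--Narasimhan trace'' and unitarity of the KZ/Hitchin connection: genus 0}, Ann. of Math. 169 (2009), 1--39.
\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998), 399--416.
\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.
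\end{thebibliography}
\end{document}
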